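\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{paralist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Ell}{\mathrm{L}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\tr}{tr}
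\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\D}{D}

\title{Optimal accuracy of finite-dimensional quantum clocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R_d$ be the optimal accuracy, i.e.\@ squared mean over variance, of the time at which an autonomous quantum clock of dimension $d$ first ticks. We prove that $R_d\leq 4d^2$ and that $R_d=4d^2-\mathcal{O}(d\log^2 d)$. This is the quantum counterpart of the Aldous--Shepp theorem. The nearly optimal clocks come from rational approximations of the exponential function. Clocks that keep information from one tick to the next are shown to reach a long-run accuracy of order $d^4/\log^8 d$, so that resetting after each tick is not optimal. An application to the timing of $C_0$-semigroups concludes the paper.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Woods, Silva, P\"utz, Stupar and Renner \cite{WSPSR} ask how accurately an autonomous system with a $d$-dimensional state space can mark time, see also \cite{RLR}, \cite{Woods}. In their model a \emph{clock} evolves under a quantum Markov semigroup, and some of its jumps are registered as \emph{ticks}. If $\tau$ is the time of the first tick, the \emph{accuracy} of the clock is
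\begin{align*}
 R:=\frac{(\IE\tau)^2}{\Var\tau}.
\end{align*}
The problem is to determine the growth of the supremum $R_d$ of $R$ over all clocks of dimension at most $d$. For a classical Markov chain with $d$ states the optimal accuracy is $d$, by a theorem of Aldous and Shepp \cite{AS}.

\medskip

Quantum clocks do better. By \cite{WSPSR} one has $R_d\geq d^{2-\varepsilon}$ for each $\varepsilon>0$ and large $d$. Yang and Renner \cite{YR} used information theory to obtain an upper bound with leading term $2\pi\e\,d^2\approx 17.08\,d^2$. Battagliola and Peralta \cite{BP1}, \cite{BP2} have recently constructed concentrated probability densities in the form of damped trigonometric polynomials. Combined with the Fej\'er--Riesz theorem and Lemma~\ref{realization} below, the bound in \cite{BP2} yields $R_d\geq cd^2$ for some $c>0$. To our knowledge the asymptotic value of $R_d$ has remained open.

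\medskip

We settle this problem by proving that
\begin{align}\label{goal}
 2d-C\log^2 d\leq\sqrt{R_d}\leq 2d \qquad (d\geq 2)
\end{align}
with an absolute constant $C$. Thus a tick with relative standard deviation $\delta$ requires dimension $\frac{1}{2\delta}+\mathcal{O}(\log^2\frac1\delta)$, whereas a classical clock needs $\delta^{-2}$ states. Two further results are obtained.

\begin{enumerate}[(i)]
 \item The lower bound in \eqref{goal} is achieved by \emph{reset clocks}, which return to their initial state at each tick. Classically nothing is lost by resetting, not even for later ticks \cite{WSPSR}. This fails for quantum clocks. If $N_t$ is the number of ticks up to time $t$, the \emph{long-run accuracy}
 \begin{align*}
  R^\infty:=\lim_{t\to\infty}\frac{\IE N_t}{\Var N_t},
 \end{align*}
 cf.~\cite{SNW}, is at most $4d^2$ for reset clocks. We construct clocks with $R^\infty\geq c\,d^4/\log^8 d$.

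 \item If a bounded $C_0$-semigroup is stopped by a clock of dimension $d$, the best constant in the second order error estimate is asymptotic to $\frac{1}{8d^2}$.
\end{enumerate}

\medskip

The lower bound in \eqref{goal} is a question of rational approximation. If $g\in\Ell^2(\IR_+)$ is a unit vector whose Laplace transform is rational of degree $d$, then $\abs{g}^2$ is the density of $\tau$ for a clock of dimension $d$. This density is concentrated near $1$ if $\hat g(z)$ is a slowly varying multiple of $\e^{-z}$ on the imaginary axis. We find such a $g$ by the method which Egert and Rozendaal \cite{ER}, building on Brenner and Thom\'ee \cite{BT}, used for Pad\'e approximations of semigroups. One takes $\mathcal{A}$-stable rational functions of growing degree, controls their derivatives on the whole imaginary axis, and estimates the error and its derivative in $\Ell^2$. Carlson's inequality then gives an $\Ell^1$-estimate in the time domain. The Pad\'e approximations themselves have to be replaced. In degree $d$ they follow $\e^{-\i\xi}$ only up to $\abs{\xi}\approx 2d$, whereas \eqref{goal} calls for the full range $\abs{\xi}<\pi d$, cf.~\cite{JS}. We use equally spaced poles, supplemented by geometrically graded ones in the manner of Newman \cite{Newman}.

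The other proofs are of a different nature. As in \cite{AS}, the upper bound in \eqref{goal} starts from the expected remaining time. Here this is a Hermitian matrix, and we exploit a gap in its spectrum. The clocks in (i) adapt the mechanism behind the quartic coherence law for lasers of Baker, Saadatmand, Berry and Wiseman \cite{BSBW}. A gain from correlated ticks has also been found in a fermionic transport model \cite{Meier}.

\medskip

Section~\ref{background} fixes the model and recalls the analytic tools. The rational approximation is constructed and estimated in Section~\ref{technical}. Section~\ref{proofs} contains the proofs of \eqref{goal} and (i), and Section~\ref{application} that of (ii).

\section{Notation and background}\label{background}

\noindent We write $\IR_+:=[0,\infty)$, $\IR_-:=(-\infty,0)$ and $\IC_+:=\{z\in\IC\mid\Real z>0\}$. The symbols $\lesssim$ and $\mathcal{O}$ hide absolute constants. A \emph{state} on a finite-dimensional Hilbert space is a positive operator $\omega$ of trace one, and we put $\omega(A):=\tr(\omega A)$.

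\subsection{Clocks}

A \emph{clock} of dimension $d$ consists of a complex Hilbert space $\cH$ of dimension $d$, an initial state $\rho$, a Hermitian operator $H$, and finitely many \emph{jump operators} $L_k$ with labels $\chi_k\in\{0,1\}$. A jump is a \emph{tick} if $\chi_k=1$ and \emph{silent} otherwise. For operators $A$ on $\cH$ let
\begin{gather*}
 \cD_L A:=L^*AL-\tfrac12(L^*LA+AL^*L),\\
 \cL A:=\i[H,A]+\sum_k\cD_{L_k}A,\qquad \cJ A:=\sum_k\chi_kL_k^*AL_k,\qquad I:=\cJ 1.
\end{gather*}
A lower star denotes the adjoint with respect to the trace pairing. The law of the number of ticks is $\IP(N_t=j)=\tr\rho_j(t)$, where
\begin{align}\label{master}
 \rho_j'=(\cL-\cJ)_*\rho_j+\cJ_*\rho_{j-1}\qquad(j\geq0),
\end{align}
with $\rho_{-1}=0$, $\rho_0(0)=\rho$ and $\rho_j(0)=0$ for $j\geq1$. This is the model of \cite{WSPSR}, \cite{Woods}.

The semigroup $\Phi_t:=\e^{t(\cL-\cJ)}$ preserves positivity, and $\Phi_t1$ decreases in $t$. The $\rho_j(t)$ are positive with $\tr\rho_j(t)\leq(\|I\|t)^j/j!$, so that moments of $N_t$ may be differentiated term by term. The time $\tau$ of the first tick satisfies
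\begin{align*}
 \IP(\tau>t)=\tr\rho_0(t)=\tr(\rho\,\Phi_t1)\qquad(t\geq0).
\end{align*}
Whenever we speak of $R$ we assume $\IE\tau^2<\infty$. A \emph{reset clock} is one with $\cJ A=\tr(\rho A)I$ for all $A$. Its ticks form a renewal process, whence $R^\infty=R$.

\subsection{Laplace transform and Carlson's inequality}

For $f\in\Ell^2(\IR)$ the transform $\hat f(z):=\int_\IR\e^{-zt}f(t)\,\d t$ is defined almost everywhere on $\i\IR$. By the Paley--Wiener theorem it maps $\Ell^2(\IR_+)\subseteq\Ell^2(\IR)$ onto the Hardy space $\mathrm{H}^2(\IC_+)$. We write $tf$ for the function $t\mapsto tf(t)$. If $\hat f_2=F\hat f_1$ on $\i\IR$, where $F$ is continuously differentiable, Plancherel's theorem gives
\begin{align}\label{multiplier}
 \|f_2\|_2\leq\|F\|_\infty\|f_1\|_2,\qquad
 \|tf_2\|_2\leq\|F\|_\infty\|tf_1\|_2+\|F'\|_\infty\|f_1\|_2,
\end{align}
with suprema taken over $\i\IR$. Carlson's inequality \cite{Carlson} states that
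\begin{align}\label{carlson}
 \|f\|_{\Ell^1(\IR_+)}\leq\sqrt{\pi}\,\|f\|_{\Ell^2(\IR_+)}^{1/2}\|tf\|_{\Ell^2(\IR_+)}^{1/2}.
\end{align}
By reflection it also holds on $\IR_-$.

\subsection{Blaschke products}

For $\zeta\in\IC_+$ let $b_\zeta(z):=(z-\zeta)/(z+\bar\zeta)$. Then
\begin{align}\label{factor}
 \abs{b_\zeta(z)}^{-2}=1+\frac{4\Real z\Real\zeta}{\abs{z-\zeta}^2}.
\end{align}
Hence a finite product $B=\prod_\zeta b_\zeta$ is \emph{$\mathcal{A}$-stable}, i.e.\@ bounded by $1$ on $\IC_+$, and it has modulus one on $\i\IR$. Moreover
\begin{align}\label{derivative}
 \abs{B'(\i\xi)}=\sum_\zeta\frac{2\Real\zeta}{\abs{\i\xi-\zeta}^2}\qquad(\xi\in\IR).
\end{align}
The same holds for infinite Blaschke products whose zeros tend to infinity, see \cite[Ch.~II]{Garnett} for background.

We also write $B$ for the unitary operator on $\Ell^2(\IR)$ that multiplies $\hat f$ by $B$. A function $f\in\Ell^2(\IR_+)$ lies in $B\Ell^2(\IR_+)$ exactly if $\hat f$ vanishes at the zeros of $B$, with multiplicities. Therefore
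\begin{align}\label{decomposition}
 \Ell^2(\IR)=\Ell^2(\IR_-)\oplus\cK_B\oplus B\Ell^2(\IR_+),
\end{align}
where $\cK_B\subseteq\Ell^2(\IR_+)$ is spanned by the functions $t^j\e^{-\bar\zeta t}$ with $\zeta$ a zero of $B$ of multiplicity greater than $j$. The space $\cK_B$ has dimension $\deg B$ and is invariant under differentiation on $\IR_+$.

\section{Technical estimates}\label{technical}

\noindent Throughout this section $\Omega$ is a sufficiently large real number and $a:=\frac{\pi}{2\Omega}$. The function to be approximated is the pulse
\begin{align}\label{pulse}
 \psi(t):=\frac{1}{2\pi}\int_{-\Omega}^\Omega\cos(a\xi)\e^{\i\xi(t-1)}\,\d\xi
 =\frac{\cos(\Omega(t-1))}{2\Omega\,(a^2-(t-1)^2)}\qquad(t\in\IR).
\end{align}
The cosine window is the classical choice for minimal variance at a given bandwidth, see \cite{Bohman} and, for clocks that are read by an external observer, \cite{BDM}. By Plancherel's theorem,
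\begin{align}\label{moments}
 \|\psi\|_2^2=\frac{\Omega}{2\pi},\qquad\int_\IR\big((t-1)^2-a^2\big)\psi(t)^2\,\d t=0.
\end{align}

Put
\begin{align*}
 \lambda:=2\log\Omega,\qquad q:=\e^{-\lambda}=\Omega^{-2},\qquad
 n:=\Big\lceil\frac{\Omega+\lambda}{2\pi}\Big\rceil,\qquad\ell:=\lceil\log_2\Omega\rceil.
\end{align*}
We first replace the exponential function by
\begin{align*}
 \Theta(z):=\frac{\e^{-z}-q}{1-q\e^{-z}}.
\end{align*}
This inner function is holomorphic across $\i\IR$ and tends to $-q\neq0$ as $\Real z\to\infty$. Hence it has no singular factor. It is the Blaschke product with the simple zeros $\lambda+2\pi\i k$, $k\in\IZ$. Our rational function is $B:=B_0B_1$, where
\begin{align*}
 B_0:=\prod_{\abs{k}\leq n}b_{\lambda+2\pi\i k},\qquad
 B_1:=\prod_{j=0}^{\ell}\big(b_{2^j+\i\Omega}\,b_{2^j-\i\Omega}\big)^{9\ell}.
\end{align*}
The factor $B_0$ is a section of $\Theta$, and $B_1$ compensates for the discarded part $S:=\Theta/B_0$.

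\begin{lemma}\label{boundary}
One has $\deg B\leq\frac{\Omega}{\pi}+\mathcal{O}(\log^2\Omega)$. On the imaginary axis,
\begin{align*}
 \abs{B'(z)}\lesssim\ell,\qquad\abs{1-\e^z\Theta(z)}\lesssim\Omega^{-2},\qquad\abs{(\e^z\Theta(z))'}\lesssim\Omega^{-2}.
\end{align*}
\end{lemma}

\begin{proof}
The degree of $B$ is $2n+1+18\ell(\ell+1)$. By \eqref{derivative},
\begin{align*}
 \abs{B_0'}\leq\abs{\Theta'}\leq\frac{1+q}{1-q},\qquad\abs{B_1'}\leq18\ell\sum_{j\geq0}2^{1-j}=72\ell
\end{align*}
on $\i\IR$. The last two estimates follow from $1-\e^z\Theta(z)=q(\e^z-\e^{-z})/(1-q\e^{-z})$.
\end{proof}

Let $Q$ be the rectangle $\{x+\i y\mid0\leq x\leq2^\ell,\ \abs{y}\leq\Omega\}$. Let $\gamma$ be the path from $-\i\Omega$ to $\i\Omega$ along its lower, right and upper sides.

\begin{lemma}\label{contour}
The function $B_1/S$ is holomorphic near $Q$, and for $z=x+\i y$ on $\gamma$,
\begin{align*}
 \bigg|\frac{B_1(z)}{S(z)}\bigg|\leq
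 \begin{cases}\e^{-\ell x}&\text{if }x\leq1,\\ \Omega^{-3}&\text{if }x\geq1.\end{cases}
\end{align*}
\end{lemma}

\begin{proof}
Let $z=x+\i y\in Q$, and let $\zeta=\lambda\pm2\pi\i(n+j)$, $j\geq1$, be a zero of $S$. The choice of $n$ gives $\abs{y-\Imag\zeta}\geq\lambda+2\pi j$, hence
\begin{align*}
 \abs{z-\zeta}^2\geq(x-\lambda)^2+\lambda^2+4\pi^2j^2\geq\tfrac15(x+\lambda)^2+4\pi^2j^2.
\end{align*}
In particular $S$ has no zeros in $Q$. From \eqref{factor} and $\log(1+s)\leq s$ we get
\begin{align}\label{S bound}
 -\log\abs{S(z)}\leq\int_0^\infty\frac{4\lambda x\,\d s}{\frac15(x+\lambda)^2+4\pi^2s^2}
 =\frac{\sqrt5\,\lambda x}{x+\lambda}\leq3\min\{x,\lambda\}.
\end{align}

Now let $z\in\gamma$. If $x\leq1$, then $z=x\pm\i\Omega$ and $\abs{b_{1\pm\i\Omega}(z)}=\frac{1-x}{1+x}\leq\e^{-2x}$. Thus $\abs{B_1(z)}\leq\e^{-18\ell x}$, and \eqref{S bound} gives the first estimate. If $z=x\pm\i\Omega$ with $x\geq1$, choose $j\leq\ell$ with $2^j\leq x\leq2^{j+1}$. Then $\abs{b_{2^j\pm\i\Omega}(z)}\leq\frac13$. If $x=2^\ell$, choose the sign such that $\abs{y\mp\Omega}\leq\Omega\leq 2^\ell$. Then $\abs{b_{2^\ell\pm\i\Omega}(z)}^2\leq\frac15$ by \eqref{factor}. In both cases $\abs{B_1(z)}\leq2^{-9\ell}\leq\Omega^{-9}$, while $\abs{S(z)}^{-1}\leq\e^{3\lambda}=\Omega^6$.
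\end{proof}

Let $g$ be the orthogonal projection of $\psi$ onto $\cK_B$, and let $\Delta:=\psi-g$. The next lemma is the counterpart of the $\Ell^2$- and $\Ell^1$-estimates in \cite{ER}.

\begin{lemma}\label{error}
One has $\|\Delta\|_2+\|t\Delta\|_2+\|\Delta\|_1\lesssim\Omega^{-1}$.
\end{lemma}

\begin{proof}
In view of \eqref{carlson} it is enough to bound the two $\Ell^2$-norms. By \eqref{decomposition},
\begin{align*}
 \Delta=\ind_{\IR_-}\psi+B(\ind_{\IR_+}h),\qquad h:=B^{-1}\psi.
\end{align*}
For $t<0$ formula \eqref{pulse} gives $\abs{\psi(t)}\lesssim\Omega^{-1}(1+\abs{t})^{-2}$, which takes care of the first summand. For the second, \eqref{multiplier} and Lemma~\ref{boundary} reduce the claim to
\begin{align}\label{h bound}
 \ell\|h\|_{\Ell^2(\IR_+)}+\|th\|_{\Ell^2(\IR_+)}\lesssim\Omega^{-1}.
\end{align}
Split $h=h_1+h_2$, where on the imaginary axis
\begin{align*}
 \hat h_1=B^{-1}\e^z\Theta\,\hat\psi,\qquad\hat h_2=B^{-1}(1-\e^z\Theta)\,\hat\psi.
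\end{align*}
By \eqref{moments} we have $\|\psi\|_2+\|t\psi\|_2\lesssim\Omega^{1/2}$. So \eqref{multiplier} and Lemma~\ref{boundary} yield
\begin{align*}
 \ell\|h_2\|_2+\|th_2\|_2\lesssim\ell\,\Omega^{-3/2}\lesssim\Omega^{-1}.
\end{align*}

Next, $\hat h_1(\i\xi)=S(\i\xi)B_1(\i\xi)^{-1}\cos(a\xi)$ for $\abs{\xi}\leq\Omega$, and $\hat h_1(\i\xi)=0$ otherwise. Since $S$ and $B_1$ have modulus one on $\i\IR$, Fourier inversion and Cauchy's theorem give
\begin{align*}
 \overline{h_1(t)}=\frac{1}{2\pi\i}\int_\gamma\frac{B_1(z)}{S(z)}\cosh(az)\,\e^{-zt}\,\d z.
\end{align*}
The length of $\gamma$ is $\mathcal{O}(\Omega)$, and $\abs{\cosh(az)}\leq\cosh\pi$ on $Q$. For $z=x\pm\i\Omega$ with $x\leq1$ we have $\abs{\cosh(az)}=\sinh(ax)\lesssim x/\Omega$. Hence, by Lemma~\ref{contour},
\begin{align*}
 \abs{h_1(t)}\lesssim\frac1\Omega\int_0^1x\e^{-(\ell+t)x}\,\d x+\frac{\e^{-t}}{\Omega^2}
 \leq\frac{1}{\Omega(\ell+t)^2}+\frac{\e^{-t}}{\Omega^2}\qquad(t\geq0).
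\end{align*}
Therefore $h_1$ satisfies \eqref{h bound} as well.
\end{proof}

\section{Statement and proof of the main results}\label{proofs}

\subsection{The first tick}

We begin with the precise form of \eqref{goal}.

\begin{theorem}[Optimal accuracy]\label{main}
Every clock of dimension $d$ has accuracy $R\leq4d^2$. There is a constant $C$ such that for each $d\geq2$ some reset clock of dimension at most $d$, with a pure initial state and a single jump operator, satisfies
\begin{align*}
 \sqrt R\geq2d-C\log^2d.
\end{align*}

In particular, $R_d=4d^2-\mathcal{O}(d\log^2d)$.
\end{theorem}

The link with Section~\ref{technical} is the standard shift model of a contraction semigroup.

\begin{lemma}\label{realization}
Let $B$ be a finite Blaschke product and let $f\in\cK_B$ be a unit vector. Then $\abs{f}^2$ is the density of $\tau$ for a reset clock on $\cK_B$ with a pure initial state and a single jump operator.
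\end{lemma}

\begin{proof}
For $\varphi\in\cK_B$ put $G\varphi:=\varphi'$ and $L\varphi:=\varphi(0)f$. Then
\begin{align*}
 2\Real\langle G\varphi,\varphi\rangle=-\abs{\varphi(0)}^2=-\|L\varphi\|_2^2,
\end{align*}
so $G=-\i H-\frac12L^*L$ with $H$ Hermitian. Let $L$ be a tick and let $\rho$ be the projection onto $\IC f$. This defines a reset clock with $\rho_0(t)=\e^{tG}\rho\,\e^{tG^*}$. As $\e^{tG}f=f(t+\cdot)$, we obtain $\IP(\tau>t)=\int_t^\infty\abs{f(s)}^2\,\d s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We start with the lower bound. Let $B$, $g$ and $\Delta$ be as in Section~\ref{technical}. By \eqref{pulse},
\begin{align*}
 \big|\big((t-1)^2-a^2\big)\psi(t)\big|\leq\frac{1}{2\Omega}\qquad(t\in\IR).
\end{align*}
Expanding $\abs{g}^2=\abs{\psi-\Delta}^2$ and using \eqref{moments} and Lemma~\ref{error}, we find
\begin{align*}
 \int_\IR\big((t-1)^2-a^2\big)\abs{g(t)}^2\,\d t\leq\frac{\|\Delta\|_1}{\Omega}+\|(t-1)\Delta\|_2^2\lesssim\Omega^{-2}.
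\end{align*}
Moreover $\|g\|_2^2=\|\psi\|_2^2-\|\Delta\|_2^2\geq\Omega/7$. The clock which Lemma~\ref{realization} associates with $g/\|g\|_2$ therefore has
\begin{align*}
 \IE(\tau-1)^2\leq a^2+\mathcal{O}(\Omega^{-3}).
\end{align*}
The left-hand side equals $\Var\tau+(\IE\tau-1)^2$. Hence $\IE\tau\geq1-\mathcal{O}(\Omega^{-1})$ and $\sqrt{\Var\tau}\leq a(1+\mathcal{O}(\Omega^{-1}))$, so that
\begin{align*}
 \sqrt R\geq\frac{2\Omega}{\pi}-\mathcal{O}(1).
\end{align*}
For large $d$ take $\Omega:=\pi(d-C_1\log^2d)$. If the constant $C_1$ is large enough, then $\deg B\leq d$ by Lemma~\ref{boundary}, and the lower bound follows. The finitely many remaining $d$ are covered by enlarging $C$.

For the upper bound consider any clock of dimension $d$ and put $\mu:=\IE\tau$. The formula $E((t,\infty]):=\Phi_t1$ defines a measure $E$ on $(0,\infty]$ with values in the positive operators and total mass $1$. By the semigroup law, $\IP(\tau>s+t)=\tr(\rho_0(s)\Phi_t1)$. Consequently
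\begin{align}\label{remaining}
 \IE\big[F(\tau-s)\ind_{\{\tau>s\}}\big]=\int F(t)\,\tr\big(\rho_0(s)E(\d t)\big)
\end{align}
for all $s\geq0$ and all measurable $F\geq0$. The vectors $\varphi$ with $\int t^2\langle E(\d t)\varphi,\varphi\rangle<\infty$ form a subspace of $\cH$. Since $\IE\tau^2<\infty$, it contains the range of every $\rho_0(s)$, by \eqref{remaining}. We compress $E$ to this subspace, which leaves \eqref{remaining} intact, and define
\begin{align*}
 X:=\int t\,E(\d t).
\end{align*}
Expanding $\int(t-X)E(\d t)(t-X)\geq0$ gives $\int t^2E(\d t)\geq X^2$, and thus
\begin{align}\label{kadison}
 \int(t-y)^2E(\d t)\geq(X-y)^2\qquad(y\in\IR).
\end{align}

Since $\mu=\tr(\rho X)$, the largest eigenvalue of $X$ is at least $\mu$. So at most $d-1$ eigenvalues lie in $(0,\mu)$, and $(0,\mu)$ contains an open interval of length $\mu/d$ that is free of eigenvalues. Its midpoint $y$ satisfies
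\begin{align*}
 y\geq\frac{\mu}{2d},\qquad(X-y)^2\geq\frac{\mu^2}{4d^2}.
\end{align*}
Put $s:=\mu-y$. Then \eqref{remaining} and \eqref{kadison} yield
\begin{align*}
 \Var\tau&=\IE\big[(\tau-\mu)^2\ind_{\{\tau\leq s\}}\big]+\IE\big[(\tau-s-y)^2\ind_{\{\tau>s\}}\big]\\
 &\geq y^2\,\IP(\tau\leq s)+\tr\big(\rho_0(s)(X-y)^2\big)\geq\frac{\mu^2}{4d^2}.\qedhere
\end{align*}
\end{proof}

\begin{remark}
The upper bound allows arbitrary silent jumps and mixed states, while the construction uses neither. So dissipation between ticks cannot improve the leading term of the accuracy. We do not know whether the order $\log^2d$ of the error term is optimal.
\end{remark}

\subsection{Clocks with memory}

By Theorem~\ref{main}, reset clocks have $R^\infty\leq4d^2$. The next result shows that no quadratic bound holds for general clocks.

\begin{theorem}[Long-run accuracy]\label{memory}
There is a constant $c>0$ such that for all large $d$ some clock of dimension at most $d$ satisfies
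\begin{align*}
 R^\infty\geq c\,\frac{d^4}{\log^8d}.
\end{align*}
\end{theorem}

We say that a clock \emph{restarts at rate} $\varepsilon>0$ if, for some orthonormal basis $(e_j)$ containing a vector $e_0$, the operators $\sqrt\varepsilon\langle\,\cdot\,,e_j\rangle e_0$ are among its silent jumps. Together they contribute $\varepsilon(\langle Ae_0,e_0\rangle-A)$ to $\cL A$. For Hermitian $A$ put
\begin{align*}
 \Gamma_0(A)&:=\sum_k[A,L_k]^*[A,L_k]=\cL(A^2)-A\,\cL A-(\cL A)A,\\
 \Gamma(A)&:=\sum_k\big([A,L_k]+\chi_kL_k\big)^*\big([A,L_k]+\chi_kL_k\big)\\
 &\phantom{:}=\Gamma_0(A)+I+2\cJ A-AI-IA.
\end{align*}
The following lemma is a form of the usual corrector method for additive functionals of Markov processes.

\begin{lemma}\label{corrector}
A clock that restarts at rate $\varepsilon$ has a unique stationary state $\omega$. The limits $\nu:=\lim_{t\to\infty}\IE N_t/t$ and $\sigma^2:=\lim_{t\to\infty}\Var N_t/t$ exist, $\nu=\omega(I)$, and
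\begin{align*}
 \sigma\leq\omega(\Gamma(u))^{1/2}+\frac{2}{\sqrt\varepsilon}\,\omega\big((\cL u+I-\nu_0)^2\big)^{1/2}
\end{align*}
for every Hermitian $u$ and every $\nu_0\in\IR$.
\end{lemma}

\begin{proof}
On operators of trace zero the restarts act as multiplication by $-\varepsilon$. Hence $\e^{t\cL_*}$ contracts the trace distance of two states by the factor $\e^{-\varepsilon t}$, and all states converge exponentially to a unique stationary state $\omega$. With $\nu:=\omega(I)$, the Hermitian operator $Z:=\int_0^\infty\e^{t\cL}(I-\nu)\,\d t$ solves $\cL Z+I=\nu$. Consider
\begin{align*}
 m_p(t):=\sum_{j\geq0}\tr\big(\rho_j(t)(j-\nu t+Z)^p\big)\qquad(p=1,2).
\end{align*}
By \eqref{master}, $m_1'=0$ and
\begin{align*}
 m_2'(t)&=\sum_{j\geq0}\tr\Big(\rho_j(t)\big(2(j-\nu t)(\cL Z+I-\nu)+\cL(Z^2)+I+2\cJ Z-2\nu Z\big)\Big)\\
 &=\tr\big((\e^{t\cL_*}\rho)\,\Gamma(Z)\big).
\end{align*}
Thus $\IE N_t-\nu t$ is bounded and $m_2(t)/t\to\omega(\Gamma(Z))$. By Minkowski's inequality, $m_2(t)^{1/2}$ and $(\IE(N_t-\nu t)^2)^{1/2}$ differ by at most $\|Z\|$. So both limits exist, and $\sigma^2=\omega(\Gamma(Z))$.

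Write $Z=u+Y+c$ with $c\in\IR$ and $\langle Ye_0,e_0\rangle=0$. Minkowski's inequality gives
\begin{align*}
 \sigma\leq\omega(\Gamma(u))^{1/2}+\omega(\Gamma_0(Y))^{1/2}.
\end{align*}
The restarts contribute $\varepsilon(\|Ye_0\|^2+Y^2)$ to $\Gamma_0(Y)$, whence $\Gamma_0(Y)\geq\varepsilon Y^2$. By stationarity and the Cauchy--Schwarz inequality,
\begin{align*}
 \omega(\Gamma_0(Y))=-2\Real\omega(Y\cL Y)\leq\frac{2}{\sqrt\varepsilon}\,\omega(\Gamma_0(Y))^{1/2}\,\omega\big((\cL Y)^2\big)^{1/2}.
\end{align*}
Finally, $-\cL Y=W-\omega(W)$ for $W:=\cL u+I-\nu_0$, so that $\omega((\cL Y)^2)\leq\omega(W^2)$.
\end{proof}

The clock in Theorem~\ref{memory} is a rotating hand that each tick moves by exactly half a turn. Ticks disturb the momentum of the hand but not its phase modulo $\pi$. A weak friction keeps the momentum in a finite range.

\begin{proof}[Proof of Theorem~\ref{memory}]
Let $m$ be a large integer and put
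\begin{align*}
 \kappa:=4\log m,\qquad\varepsilon:=\kappa^4m^{-4},\qquad M:=\lceil3\kappa m\rceil.
\end{align*}

\emph{Step 1: Auxiliary functions.} Fix a smooth real function $f$ on $\IT:=\IR/2\pi\IZ$ with support in $(0,\pi)$ and $\int_0^\pi f^2=1$. Let $r:=\kappa f^2$, and for $\theta\in[-\pi,\pi]$ define
\begin{align*}
 p(\theta):=\frac{\exp\big(\int_0^\theta r\big)-1}{\e^\kappa-1},\qquad
 u(\theta):=\frac\theta\pi-2p(\theta),\qquad v(\theta):=4p(\theta)(1-p(\theta)).
\end{align*}
Since $p=0$ on $[-\pi,0]$ and $p=1$ near $\pi$, the functions $u$ and $v$ are smooth on $\IT$. For each fixed $j\geq0$ their $j$-th derivatives are $\mathcal{O}(\kappa^j)$. Write $w^\sharp:=w(\cdot+\pi)$. On the support of $r$ we have $1+u^\sharp-u=2p$ and $v^\sharp=0$. Hence
\begin{align*}
 u'+r(1+u^\sharp-u)-\tfrac1\pi&=-2(p'-rp),\\
 r(1+u^\sharp-u)^2+v'+r(v^\sharp-v)&=4(1-2p)(p'-rp).
\end{align*}
As $p'-rp=r/(\e^\kappa-1)$, we obtain, uniformly on $\IT$,
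\begin{align}\label{classical}
\begin{split}
 u'+r(1+u^\sharp-u)-\tfrac1\pi&=\mathcal{O}(\varepsilon),\\
 r(1+u^\sharp-u)^2+v'+r(v^\sharp-v)&=\mathcal{O}(\varepsilon).
\end{split}
\end{align}
Let $c_f:=\sum_k\abs{k}\abs{f_k}$, where the $f_k$ are the Fourier coefficients of $f$. From now on $f$, $u$ and $v$ denote their Fourier partial sums of degree $m$, and again $r=\kappa f^2$. This changes $f$, $u$, $v$ and their first three derivatives by $\mathcal{O}(m^{-5})$. So \eqref{classical} and the bounds on these derivatives remain valid.

\emph{Step 2: The clock.} On $\Ell^2(\IT)$ let $P:=-\i\frac{\d}{\d\theta}$, and let $e_j$ be the normalized function $\e^{\i j\theta}$. Let $U:=(-1)^P$ be the rotation by $\pi$. Functions of $\theta$ act by multiplication. With $\beta:=1+c_f^2/2$ put
\begin{align*}
 K_0:=\sqrt\kappa\,Uf,\qquad K_\pm:=\e^{\pm\i\theta}h_\pm(P),\qquad
 h_\pm(j):=\sqrt\kappa\Big(1\mp\frac\beta m\tanh\frac jm\Big).
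\end{align*}
Let $\Pi$ be the orthogonal projection onto $\cH:=\operatorname{span}\{e_j\mid\abs{j}\leq M\}$. The clock on $\cH$ starts in $e_0$, has Hamiltonian $P$ and restarts at rate $\varepsilon$. Its other jump operators are
\begin{align*}
 \Pi K\Pi\qquad\text{and}\qquad\langle K\,\cdot\,,e_j\rangle e_0\quad(\abs{j}>M),
\end{align*}
for $K\in\{K_0,K_+,K_-\}$. Only finitely many of them are nonzero, and only $\Pi K_0\Pi$ is a tick. Let $\omega$ be the stationary state.

\emph{Step 3: Confinement of the momentum.} Let $V:=\cosh(P/m)$. The following computations take place on trigonometric polynomials. For $\eta=\pm\frac1m$ one has $\e^{\eta P/2}f\e^{-\eta P/2}=f^\eta$, where $f^\eta(\theta):=\sum_{\abs{k}\leq m}f_k\e^{\eta k/2}\e^{\i k\theta}$. Since $f$ is real, $\abs{\Imag f^\eta}\leq\abs{f^\eta-f}\leq c_f/m$. As $U$ commutes with $P$,
\begin{align*}
 \cD_{K_0}\e^{\eta P}=\kappa\,\e^{\eta P/2}\big(\abs{f^\eta}^2-\Real((f^\eta)^2)\big)\e^{\eta P/2}
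 =2\kappa\,\e^{\eta P/2}(\Imag f^\eta)^2\e^{\eta P/2}.
\end{align*}
Hence $\cD_{K_0}V\leq2\kappa c_f^2m^{-2}V$. For $\cD:=\cD_{K_+}+\cD_{K_-}$ we find
\begin{align*}
 \cD V&=(h_+^2+h_-^2)(P)\big(\cosh\tfrac1m-1\big)V+(h_+^2-h_-^2)(P)\sinh\tfrac1m\,\sinh\tfrac Pm\\
 &\leq\frac{4\kappa}{m^2}V-\frac{4\kappa\beta}{m^2}(V-1),
\end{align*}
where $\tanh x\sinh x\geq\cosh x-1$ was used. By the choice of $\beta$,
\begin{align*}
 (\cD_{K_0}+\cD)V\leq4\kappa\beta m^{-2}\leq1.
\end{align*}
The jumps of the clock that belong to $K$ contribute
\begin{align*}
 \Pi\Big(K^*(\Pi V\Pi+1-\Pi)K-\tfrac12(K^*KV+VK^*K)\Big)\Pi
\end{align*}
to $\cL(\Pi V\Pi)$. This is at most $\Pi(\cD_KV)\Pi$, because $V\geq1$ commutes with $\Pi$. Thus $\cL V\leq1+\varepsilon(1-V)$ on $\cH$, and stationarity gives $\omega(V)\leq1+\varepsilon^{-1}\lesssim m^4$. If $\Pi'$ is the projection onto $\operatorname{span}\{e_j\mid\abs{j}\leq M-4m\}$, it follows that
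\begin{align}\label{tail}
 \omega(1-\Pi')\leq\frac{\omega(V)}{\cosh(M/m-4)}\lesssim m^{-8}.
\end{align}

\emph{Step 4: Effect of the friction on the phase.} For $k\in\IZ$,
\begin{align*}
 \cD\,\e^{\i k\theta}=-\tfrac12\e^{\i k\theta}\sum_\pm\big(h_\pm(P+k)-h_\pm(P)\big)^2,
\end{align*}
which has norm at most $\kappa\beta^2k^2m^{-4}$. Every trigonometric polynomial $w$ satisfies $\sum_kk^2\abs{w_k}\lesssim\|w'''\|_\infty$. Therefore
\begin{align}\label{friction}
 \|\cD w\|\lesssim\varepsilon\qquad(w\in\{u,u^2,v\}).
\end{align}

\emph{Step 5: Conclusion.} With $\tilde u:=\Pi u\Pi$ and $\tilde v:=\Pi v\Pi$ define
\begin{align*}
 W_1:=\cL\tilde u+I-\tfrac1\pi,\qquad W_2:=\Gamma(\tilde u)+\cL\tilde v.
\end{align*}
We have $\i[P,\tilde u]=\Pi u'\Pi$, likewise for $v$, and $\|\sum_kL_k^*L_k\|\lesssim\kappa$. Hence $\|W_1\|+\|W_2\|\lesssim\kappa$.

The restarts contribute $\mathcal{O}(\varepsilon)$ in norm to $W_1$ and $W_2$. Each of $u$, $v$, $K_0$, $K_\pm$ and their adjoints changes the momentum by at most $m$, and every other term of $W_1$ and $W_2$ contains at most four such factors. So on the range of $\Pi'$ the projections $\Pi$ can be omitted from these terms, and the jumps $\langle K\,\cdot\,,e_j\rangle e_0$ contribute nothing. Note that $K_0^*wK_0=rw^\sharp$ and $[u,K_0]+K_0=K_0(1+u^\sharp-u)$. Thus, on this range and apart from the restarts, $W_1$ and $W_2$ act as
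\begin{gather*}
 u'+r(1+u^\sharp-u)-\tfrac1\pi+\cD u,\\
 r(1+u^\sharp-u)^2+v'+r(v^\sharp-v)+\cD(u^2)-u\,\cD u-(\cD u)u+\cD v,
\end{gather*}
respectively. By \eqref{classical} and \eqref{friction}, $\|W_j\Pi'\|\lesssim\varepsilon$. Together with \eqref{tail} this gives
\begin{align*}
 \omega(W_j^2)\leq2\|W_j\Pi'\|^2+2\|W_j\|^2\omega(1-\Pi')\lesssim\varepsilon^2\qquad(j=1,2).
\end{align*}
By stationarity, $\nu-\frac1\pi=\omega(W_1)=\mathcal{O}(\varepsilon)$ and $\omega(\Gamma(\tilde u))=\omega(W_2)=\mathcal{O}(\varepsilon)$. Lemma~\ref{corrector} now yields $\sigma^2\lesssim\varepsilon$, that is,
\begin{align*}
 \frac{1}{R^\infty}=\frac{\sigma^2}{\nu}\lesssim\frac{\log^4m}{m^4}.
\end{align*}
For $m:=\lfloor d/(30\log d)\rfloor$ and large $d$ the dimension $2M+1$ is at most $d$, and the claim follows.
\end{proof}

\begin{remark}
The $k$-th tick of a clock on $\cH$ is the first tick of a clock on $\cH\otimes\IC^k$. By Theorem~\ref{main} its accuracy is at most $4k^2d^2$, with or without memory. This does not bound $R^\infty$, and we leave open whether the exponent $4$ in Theorem~\ref{memory} is optimal.
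\end{remark}

\section{Application to the timing of semigroups}\label{application}

\noindent Suppose an evolution $(T(s))_{s\geq0}$ is meant to run for a time $t>0$, but is switched off by the first tick of a clock. On average one then obtains
\begin{align*}
 \IE\,T(\tau)x=\int_0^\infty T(s)x\,\IP(\tau\in\d s),
\end{align*}
a rational function of the generator in the sense of the Hille--Phillips calculus. For a clock with $\IE\tau^2<\infty$, let $c(\tau)\in[0,\infty]$ be the least constant such that
\begin{align*}
 \|\IE\,T(\tau)x-T(t)x\|\leq c(\tau)\,t^2\,\|A^2x\|\,\sup_{s\geq0}\|T(s)\|
\end{align*}
for every bounded $C_0$-semigroup $T$ on a complex Banach space, with generator $-A$, and every $x\in\D(A^2)$.

\begin{corollary}
There is a constant $C$ such that the infimum $c_d$ of $c(\tau)$ over all clocks of dimension at most $d$ satisfies
\begin{align*}
 \frac{1}{8d^2}\leq c_d\leq\frac{1}{8d^2}\Big(1+C\,\frac{\log^2d}{d}\Big)\qquad(d\geq2).
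\end{align*}
\end{corollary}

\begin{proof}
By Taylor's formula,
\begin{align*}
 \|T(\tau)x-T(t)x+(\tau-t)T(t)Ax\|\leq\tfrac12(\tau-t)^2\|A^2x\|\sup_{s\geq0}\|T(s)\|.
\end{align*}
So $c(\tau)\leq\frac{1}{2R}$ if $\IE\tau=t$. Conversely, take $A=\i\xi$ on $\IC$. As $\xi\to0$,
\begin{align*}
 \IE\,\e^{-\i\xi(\tau-t)}-1=-\i\xi\,\IE(\tau-t)-\tfrac12\xi^2\,\IE(\tau-t)^2+o(\xi^2).
\end{align*}
Hence $c(\tau)=\infty$ unless $\IE\tau=t$, in which case $c(\tau)=\frac{1}{2R}$. Rescaling time does not change $R$, so $c_d=\frac{1}{2R_d}$, and Theorem~\ref{main} applies.
\end{proof}

\begin{remark}
For classical clocks the same argument and \cite{AS} give the optimal constant $\frac{1}{2d}$. It is attained by the Erlang distribution, for which $\IE\,T(\tau)$ is the implicit Euler approximation $(1+\frac tdA)^{-d}$.
\end{remark}

\end{document}
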